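\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dvgamma}{\,dv_\gamma}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\inner}[2]{\left\langle #1,#2\right\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf A unitary Toeplitz operator with vanishing Berezin transform:
radial $L^1$ symbols on weighted Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
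Looi recently proved that on each weighted Bergman space
$A^2_\gamma(\mathbb B_n)$, $n\geq1$, $\gamma>-1$, some integrable symbol
induces a bounded, noncompact Toeplitz operator whose Berezin transform tends
to zero at the boundary. We give a short proof with one explicit radial
symbol. The operator is unitary: it multiplies homogeneous polynomials of
degree $k$ by $\exp(ic\log^2(k+n))$, where $c>0$ is small. Cauchy's formula
produces the symbol, and one summation by parts shows that the Berezin
transform vanishes. The symbol can be taken in $L^p$ for any prescribed
finite $p$.
\end{abstract}

\section{Introduction}

A Toeplitz operator with bounded symbol on a standard Bergman space is compact
exactly when its Berezin transform tends to zero at the boundary
\cite{AxlerZheng1998,Suarez2007,MitkovskiSuarezWick2013}. Looi \cite{Looi2026}
showed that this test breaks down for integrable symbols, and thereby answered
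a question of Bauer and Isralowitz \cite[Section~7]{BauerIsralowitz2012}. His
symbol is an infinite sum of nonradially placed blocks, chosen by induction.
We show that a single radial function, given by a contour integral, does the
same job.

Fix $n\geq1$ and $\gamma>-1$, and put $N=n+1+\gamma$. On the unit ball
$\B_n\subset\C^n$, write $dv_\gamma$ for the probability measure with Lebesgue
density proportional to $(1-|z|^2)^\gamma$. The holomorphic functions in
$L^2(\B_n,dv_\gamma)$ form the Bergman space $A^2_\gamma$. Polynomials are
dense in it, and its reproducing kernels and their normalizations are
\[
K_z(w)=(1-\inner{w}{z})^{-N},
\qquad
k_z=(1-|z|^2)^{N/2}K_z;
\]
see \cite[Chapter~2]{Zhu2005}. A symbol $f\in L^1(\B_n,dv_\gamma)$ has the
Berezin transform
\[
B_\gamma(f)(z)=\int_{\B_n}f\,|k_z|^2\dvgamma.
\]
As in \cite{Looi2026}, a bounded operator $T_f$ on $A^2_\gamma$ is called the
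bounded extension of the Toeplitz form of $f$ if
\[
\inner{T_fp}{q}=\int_{\B_n}f\,p\,\overline q\dvgamma
\qquad\text{for all holomorphic polynomials }p,q.
\]
The main theorem of that paper is the following.

\begin{theorem}[{Looi \cite[Theorem~1.1]{Looi2026}}]\label{thm:looi}
Let $n\geq1$ and $\gamma>-1$. Some $f\in L^1(\B_n,dv_\gamma)$ has these three
properties: its Toeplitz form has a bounded extension $T_f$;
$B_\gamma(f)(z)\to0$ as $|z|\to1$; and $\inf_m\norm{T_fk_{a_m}}>0$ for some
sequence $(a_m)$ in $\B_n$ with $|a_m|\to1$, so that $T_f$ is not compact.
\end{theorem}

We prove a stronger statement.

\begin{theorem}\label{thm:main}
Let $n\geq1$, $\gamma>-1$ and $0<c<(\gamma+1)/(2\pi)$. There is a radial
$f\in L^1(\B_n,dv_\gamma)$ whose Toeplitz form extends to the unitary operator
$T_f$ that multiplies each homogeneous polynomial of degree $k$ by
\[
\lambda_k=\exp\bigl(ic\log^2(k+n)\bigr),
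\]
and for which $B_\gamma(f)(z)\to0$ as $|z|\to1$.
\end{theorem}

A unitary operator on $A^2_\gamma$ is not compact, and it satisfies
$\norm{T_fk_a}=1$ for every $a\in\B_n$. Theorem~\ref{thm:looi} therefore
follows, with any sequence $(a_m)$ tending to the boundary.

\subsection*{Antecedents and the radial problem}

On the Fock space, certain complex Gaussians of Berger and Coburn
\cite[Section~6]{BergerCoburn1994} induce diagonal unitary operators whose
Berezin transforms decay; see the discussion in \cite{Looi2026}.
Theorem~\ref{thm:main} gives an example of the same kind on the ball. It also
settles the radial $L^1$ case, which \cite{Looi2026} leaves aside: the
compactness theorem of Korenblum and Zhu for bounded radial symbols
\cite{KorenblumZhu1995} does not extend to integrable ones.

The sequence $(\lambda_k)$ is not our invention. Grudsky, Maximenko and
Vasilevski \cite{GMV2013} used a sequence of this form, with $c=1/(3\pi)$, on
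the unweighted ball. They realized it by an inverse Laplace transform, in order
to exhibit a bounded Toeplitz operator outside the algebra generated by bounded
radial symbols. A half-plane version appears in \cite{HMV2013}. (We describe
these two examples from memory, and no step below depends on them.) What we add
is the observation that the Berezin transform of such an operator vanishes,
together with a brief construction of the symbol that works for every weight.
That an oscillation can survive in the eigenvalues while being damped in the
Berezin transform is also the mechanism of \cite{Looi2026Radial}, where a fixed
frequency in the logarithmic variable is used to study essential positivity.

\subsection*{Outline of the proof}

For a radial symbol, the eigenvalues are normalized moments and the Berezin
transform is an Abel mean of the eigenvalues (Lemma~\ref{lem:radial}). So we
need two facts about $(\lambda_k)$. First, it comes from an integrable symbol.
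This holds because $\exp(ic\log^2\zeta)$ is holomorphic in the slit plane and
grows there at most like a small power of $|\zeta|$ (Lemma~\ref{lem:moments}).
Second, its Abel means tend to zero. This holds because its frequency in the
variable $\log k$ tends to infinity (Lemma~\ref{lem:abel}).

Boundedness and noncompactness are then read off from $|\lambda_k|=1$. The
approximation of rank-one operators, the automorphisms of the ball, the Bessel
sequences and the inductive choices of \cite{Looi2026} are not needed. Apart
from textbook facts, we quote only one consequence of Stirling's formula,
\eqref{eq:stirling} below.

\section{Preliminaries}

Let
\[
b(\zeta)=\frac{\Gamma(\gamma+1)\,\Gamma(\zeta)}{\Gamma(\zeta+\gamma+1)}.
\]
This function is holomorphic on $\C\setminus(-\infty,0]$, and it equals
$\int_0^1t^{\zeta-1}(1-t)^\gamma\,dt$ when $\Re\zeta>0$. By
\cite[Eq.~5.11.12]{DLMF},
\begin{equation}\label{eq:stirling}
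b(\zeta)\sim\Gamma(\gamma+1)\,\zeta^{-\gamma-1}
\qquad\text{as }\zeta\to\infty,\text{ uniformly for }|\arg\zeta|\leq3\pi/4.
\end{equation}
For $\beta>0$, define the Abel means of a sequence $x=(x_k)_{k\geq0}$ of at
most polynomial growth by
\[
(M_\beta x)(t)=(1-t)^\beta\sum_{k=0}^\infty\binom{\beta+k-1}{k}x_k\,t^k,
\qquad 0\leq t<1.
\]
The weights attached to the $x_k$ are nonnegative and sum to $1$, and each of
them tends to $0$ as $t\to1$. Hence
\begin{equation}\label{eq:regular}
x_k\to0\quad\Longrightarrow\quad(M_\beta x)(t)\to0\ \text{ as }t\to1.
\end{equation}
Let $H_k$ denote the homogeneous holomorphic polynomials of degree $k$. The
next lemma is standard (see \cite{GKV2003}); we include its proof.

\begin{lemma}\label{lem:radial}
Let $u\in L^1(0,1)$, and suppose that the sequence
\[
\lambda_k=\frac1{b(k+n)}\int_0^1u(t)\,t^{k+n-1}\,dt,\qquad k\geq0,
\]
is bounded. Then $f(z)=(1-|z|^2)^{-\gamma}u(|z|^2)$ belongs to
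$L^1(\B_n,dv_\gamma)$, its Toeplitz form has a bounded extension $T_f$ that
acts on $H_k$ as multiplication by $\lambda_k$, and
\[
B_\gamma(f)(z)=(M_N\lambda)(|z|^2).
\]
\end{lemma}

\begin{proof}
Write $z=\sqrt t\,\xi$, and let $\sigma$ be normalized measure on the unit
sphere. Then $dv_\gamma=b(n)^{-1}t^{n-1}(1-t)^\gamma\,dt\,d\sigma(\xi)$, so $f$
is integrable. For $p\in H_k$ and $q\in H_l$,
\[
\int_{\B_n}f\,p\,\overline q\dvgamma
=\frac1{b(n)}\int_0^1u(t)\,t^{(k+l)/2+n-1}\,dt\int p\,\overline q\,d\sigma.
\]
The last integral is zero for $k\neq l$, by invariance under
$\xi\mapsto e^{i\theta}\xi$. With $u(t)=(1-t)^\gamma$, the same formula
computes $\inner{p}{q}$. Comparing the two gives
\begin{equation}\label{eq:diagonal}
\int_{\B_n}f\,p\,\overline q\dvgamma=\lambda_k\inner{p}{q},
\qquad p\in H_k,\ q\in H_l.
\end{equation}
Since $A^2_\gamma$ is the orthogonal sum of the $H_k$, this proves the
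assertion about $T_f$.

For fixed $z$, the binomial series $K_z=\sum_kp_k$, with
$p_k(w)=\binom{N+k-1}{k}\inner{w}{z}^k$, converges uniformly on $\B_n$.
Moreover,
\[
\norm{p_k}^2=\inner{p_k}{K_z}=p_k(z)=\binom{N+k-1}{k}|z|^{2k}.
\]
Integrating term by term and using \eqref{eq:diagonal}, we get
$B_\gamma(f)(z)=(1-|z|^2)^N\sum_k\lambda_k\norm{p_k}^2=(M_N\lambda)(|z|^2)$.
\end{proof}

\section{Two inputs to the construction}

\subsection{Prescribing the moments}

Let
\[
\Omega=\{\zeta\in\C:\Re\zeta+|\Im\zeta|\geq\tfrac12\}.
\]
This closed set omits $0$ and lies in the sector $|\arg\zeta|<3\pi/4$. Its
boundary $L$ is parametrized by $\zeta=\frac12-|y|+iy$, $y\in\mathbb R$, and we
orient it by increasing $y$. The following is Mellin inversion along a contour
bent to the left, as in Hankel's integral for $1/\Gamma$. The bend is what
makes the integrals converge absolutely.

\begin{lemma}\label{lem:moments}
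Let $F$ be holomorphic near $\Omega$, with $|F(\zeta)|\leq C|\zeta|^{-\epsilon}$
on $\Omega$ for some $\epsilon>0$. Then
\[
u(t)=\frac1{2\pi i}\int_LF(\zeta)\,t^{-\zeta}\,d\zeta
\]
belongs to $L^1(0,1)$, and $\int_0^1u(t)\,t^{j-1}\,dt=F(j)$ for every integer
$j\geq1$.
\end{lemma}

\begin{proof}
On $L$ we have $\int_0^1|t^{-\zeta}|\,dt=(\frac12+|y|)^{-1}$, and $|\zeta|$ is
comparable to $1+|y|$. Therefore
\[
\int_L\int_0^1|F(\zeta)\,t^{-\zeta}|\,dt\,|d\zeta|
\leq C'\int_{\mathbb R}\frac{dy}{(1+|y|)^{1+\epsilon}}<\infty.
\]
By Fubini's theorem, $u\in L^1(0,1)$ and
\[
\int_0^1u(t)\,t^{j-1}\,dt
=\frac1{2\pi i}\int_L\frac{F(\zeta)}{j-\zeta}\,d\zeta.
\]
For large $R$, close the part of $L$ in $|\zeta|\leq R$ with the arc
$\Omega\cap\{|\zeta|=R\}$. The resulting curve winds once clockwise around $j$,
and the arc contributes $O(R^{-\epsilon})$. By Cauchy's formula, the right-hand
side equals $F(j)$.
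\end{proof}

\subsection{Sequences with vanishing Abel means}

The second input is a summation by parts of a kind familiar from summability
theory \cite{Hardy1949}.

\begin{lemma}\label{lem:abel}
Suppose that $\lambda_k=k(\mu_k-\mu_{k-1})+o(1)$ as $k\to\infty$, where
$\mu_k\to0$. Then $(M_N\lambda)(t)\to0$ as $t\to1$.
\end{lemma}

\begin{proof}
Put $\mu_{-1}=0$. By \eqref{eq:regular}, we may assume that
$\lambda_k=k(\mu_k-\mu_{k-1})$ for all $k\geq0$. Let $w_k=\binom{N+k-1}{k}$ and
$W_k=\binom{N+k}{k}$, with $W_{-1}=0$. Since $kw_k=NW_{k-1}=N(W_k-w_k)$,
\[
w_k\lambda_k=N\bigl(W_k\mu_k-W_{k-1}\mu_{k-1}-w_k\mu_k\bigr).
\]
Multiplying by $(1-t)^Nt^k$ and summing over $k$ gives
\[
M_N\lambda=N\bigl(M_{N+1}\mu-M_N\mu\bigr).
\]
Both means on the right tend to zero by \eqref{eq:regular}.
\end{proof}

\section{Construction of the symbol}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With the principal branch of the logarithm, let
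\[
\Lambda(\zeta)=\exp(ic\log^2\zeta),\qquad F(\zeta)=b(\zeta)\Lambda(\zeta),
\]
so that $\lambda_k=\Lambda(k+n)$. The symbol is
\begin{equation}\label{eq:symbol}
f(z)=\frac{(1-|z|^2)^{-\gamma}}{2\pi i}\int_LF(\zeta)\,|z|^{-2\zeta}\,d\zeta,
\qquad 0<|z|<1.
\end{equation}

\medskip\noindent
\emph{The symbol is integrable and the operator is unitary.}
For $|\zeta|\geq1$ we have
\[
|\Lambda(\zeta)|=|\zeta|^{-2c\arg\zeta}\leq|\zeta|^{2\pi c}.
\]
Together with \eqref{eq:stirling} and the continuity of $F$, this gives
$|F(\zeta)|\leq C|\zeta|^{-\epsilon}$ on $\Omega$, where
$\epsilon=\gamma+1-2\pi c>0$. The function $u$ of Lemma~\ref{lem:moments} is
thus integrable, and
\[
\int_0^1u(t)\,t^{k+n-1}\,dt=F(k+n)=b(k+n)\,\lambda_k,\qquad k\geq0.
\]
Since $f(z)=(1-|z|^2)^{-\gamma}u(|z|^2)$, Lemma~\ref{lem:radial} shows that
$f\in L^1(\B_n,dv_\gamma)$, that $T_f$ exists and acts on $H_k$ as $\lambda_k$,
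and that $B_\gamma(f)(z)=(M_N\lambda)(|z|^2)$. As $|\lambda_k|=1$ for all $k$,
the operator $T_f$ is unitary.

\medskip\noindent
\emph{The Berezin transform tends to zero.}
For real $x\geq1$, put
\[
m(x)=\frac{\Lambda(x)}{1+2ic\log x}.
\]
Here $|\Lambda(x)|=1$ and $x\Lambda'(x)=2ic\,\Lambda(x)\log x$. So, as
$x\to\infty$, we have $m(x)\to0$, $\Lambda'(x)\to0$, and
\[
x\,m'(x)
=\Lambda(x)\left(\frac{2ic\log x}{1+2ic\log x}-\frac{2ic}{(1+2ic\log x)^2}\right)
=\Lambda(x)+o(1).
\]
Uniformly for $x\in[k+n-1,k+n]$, we have $k/x\to1$ and
$\Lambda(x)-\lambda_k\to0$, and hence $k\,m'(x)=\lambda_k+o(1)$. Integrating
over this interval, we find that the null sequence $\mu_k=m(k+n)$ satisfies
\[
k(\mu_k-\mu_{k-1})=\lambda_k+o(1).
\]
By Lemma~\ref{lem:abel}, $B_\gamma(f)(z)=(M_N\lambda)(|z|^2)\to0$ as $|z|\to1$.
\end{proof}

\section{Concluding remarks}

\begin{remark}[Higher integrability]
Put $\delta=2\pi c$ and $s=\log(1/|z|^2)$. The symbol \eqref{eq:symbol}
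satisfies
\begin{equation}\label{eq:size}
|f(z)|\leq C\bigl(s^{-\delta}+s^{\delta}\bigr).
\end{equation}
To see this, use Cauchy's theorem to replace $L$ by $s^{-1}L$, which gives
\[
u(e^{-s})=\frac1{2\pi is}\int_LF(\zeta/s)\,e^{\zeta}\,d\zeta.
\]
In the sector $|\arg\zeta|\leq3\pi/4$, the function $F$ is
$O(|\zeta|^{\delta-\gamma-1})$ at infinity and $O(|\zeta|^{-1-\delta})$ at the
origin. Also, $L$ stays away from $0$, and $|e^\zeta|=e^{1/2-|y|}$ on $L$.
Hence $|u(e^{-s})|\leq Cs^{\gamma-\delta}$ for $s\leq1$, and
$|u(e^{-s})|\leq Cs^{\delta}$ for $s\geq1$. Since $1-|z|^2$ is comparable to
$\min(s,1)$, this proves \eqref{eq:size}.

It follows that $f\in L^p(\B_n,dv_\gamma)$ whenever $2\pi cp<\gamma+1$. As $c$
may be arbitrarily small, boundedness of the symbol in the Berezin compactness
test cannot be replaced by membership in $L^p$ for any finite $p$.
\end{remark}

\begin{remark}[A real symbol]
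The function $g=\Re f$ also satisfies Theorem~\ref{thm:looi}. Indeed,
$B_\gamma(g)=\Re B_\gamma(f)$, and $T_g$ acts on $H_k$ as $\Re\lambda_k$. The
expansion of the kernel in Lemma~\ref{lem:radial} gives
\[
\norm{T_gk_a}^2=\tfrac12+\tfrac12\Re\bigl(M_N(\lambda^2)\bigr)(|a|^2).
\]
The proof that the Abel means vanish did not use the upper bound on $c$, so it
applies to $(\lambda_k^2)$. Thus $\norm{T_gk_a}^2\to\frac12$ as $|a|\to1$.
\end{remark}

\begin{remark}[Relation to Zorboska's criteria]
For a bounded radial operator on the unweighted disk, a vanishing Berezin
transform does force compactness when $k(\lambda_k-\lambda_{k-1})$ is bounded
\cite{Zorboska2003Radial}. Our sequence misses this condition by a logarithm:
$k|\lambda_k-\lambda_{k-1}|\sim2c\log k$. The paper \cite{Looi2026} also
contains a second theorem, proved by a separate construction, on the endpoint
$p=3$ of a localization criterion of Zorboska. We do not reprove that result.
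\end{remark}

\end{document}
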